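# A short proof of the error estimates for a junction of thin rods and a thin plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunoiu, Cardone and Nazarov proved error estimates for the Poisson problem on a thin plate carrying several thin rods, in two regimes of conductivity. We derive both of their main theorems from one energy estimate. The approximate solution is allowed to jump across the contact surfaces. Its residual is then given by a single Green identity, and the jump is removed afterwards. The hypotheses are unchanged, and the logarithmic factors in the plate improve in both theorems.

## 1. Problem and result

### The problem

Let $\omega_0,\dots,\omega_J\subset\mathbb R^2$ be domains enclosed by smooth simple closed curves. Indices $j,k$ run from $1$ to $J$, and $0\in\omega_j$. Fix distinct points $P^j\in\omega_0$, numbers $l_j,\gamma_j>0$, and $\alpha\in\{0,1\}$. For $x=(y,z)\in\mathbb R^2\times\mathbb R$ put
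$$r_j=|y-P^j|,\qquad \xi^j=(\eta^j,\zeta)=h^{-1}(y-P^j,z).$$
The plate, the rods, the sockets and the perforated plate are
$$\Omega_0=\omega_0\times(0,h),\quad \Omega_j=(P^j+h\omega_j)\times(0,l_j),\quad \theta_j=\Omega_0\cap\Omega_j,\quad \Omega_\bullet=\Omega_0\setminus\textstyle\bigcup_j\overline{\Omega_j}.$$
The junction is $\Xi=\Omega_0\cup\dots\cup\Omega_J$. Its conductivity is $\kappa=1$ in $\Omega_\bullet$ and $\kappa=\gamma_jh^{-\alpha}$ in $\Omega_j$. Set
$$a(u,v)=\int_\Xi\kappa\,\nabla u\cdot\nabla v,\qquad \|v\|_a=a(v,v)^{1/2}.$$
Gradients are taken separately in $\Omega_\bullet$ and in each $\Omega_j$, so $a$ also applies to functions that jump between these parts.

Let $V$ consist of the functions in $H^1(\Xi)$ that vanish on the end $z=l_j$ of each rod. Take $F_0\in L^2(\omega_0\times(0,1))$ and $F_j\in L^2(\omega_j\times(0,l_j))$, and let $\mathcal N$ be the sum of their norms. We study the solution $u\in V$ of
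$$a(u,v)=\int_{\Omega_\bullet}F_0(y,\zeta)\,v+h^{-\alpha}\sum_j\int_{\Omega_j}F_j(\eta^j,z)\,v\qquad(v\in V).\tag{1}$$

Throughout, $h$ is sufficiently small, $\|\cdot\|_D$ is the norm of $L^2(D)$, and the constants $c,C>0$ do not depend on $h$ or on $F_0,\dots,F_J$. Put
$$L=1+|\ln h|,\qquad \lambda=L+h^{\alpha-1},\qquad \sigma=\frac1{r(1+|\ln r|)},\quad r=\min\{1,r_1,\dots,r_J\}.$$
Then $\sigma\ge1$ and $\sigma\in L^2(\omega_0)$, so $\|\sigma\|_{\Omega_0}\le Ch^{1/2}$.

### The approximation

All the ingredients below come from [1].

**Inner terms.** Let $Z_j$ be the union of the layer $\mathbb R^2\times(0,1)$ and the half-cylinder $Q_j=\omega_j\times(0,\infty)$. Let $\Lambda_j=Z_j\setminus\overline{Q_j}$. Here too we write $\kappa=1$ in $\Lambda_j$ and $\kappa=\gamma_jh^{-\alpha}$ in $Q_j$. Put
$$s_j=-\frac{\ln|\eta|}{2\pi}\ \text{ in }\Lambda_j,\qquad s_j=q_j+\frac{h^\alpha\zeta}{\gamma_j|\omega_j|}\ \text{ in }Q_j,\qquad \widetilde w_j=w_j-s_j,$$
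where the function $w_j$ and the constant $q_j$ are defined as follows (see Lemma 1).

* If $\alpha=0$, then $w_j\in H^1_{\rm loc}(\overline{Z_j})$ is the weak solution of $\operatorname{div}(\kappa\nabla w_j)=0$ with the Neumann condition and with $\widetilde w_j\to0$ at infinity. This also determines $q_j$.
* If $\alpha=1$, let $W_j$ be harmonic outside $\omega_j$ and zero on $\partial\omega_j$, with $W_j=-\frac1{2\pi}\ln|\eta|-q_j+o(1)$ at infinity. Thus $e^{-2\pi q_j}$ is the logarithmic capacity of $\overline{\omega_j}$. Set $w_j=W_j+q_j$ in $\Lambda_j$ and $w_j=s_j$ in $Q_j$.

In both cases $\widetilde w_j$ and $q_j$ are independent of $h$. On the junction, these functions are evaluated at $\xi^j$.

**Outer terms.** Let $f_0(y)$ be the mean of $F_0$ over $\zeta$, and $f_j(z)$ the mean of $F_j$ over $\eta$. Let $U_\perp$ and $G_j$ be the mean-zero solutions, with the Neumann condition on $\partial\omega_0$, of
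$$-\Delta U_\perp=f_0-|\omega_0|^{-1}\textstyle\int_{\omega_0}f_0,\qquad -\Delta G_j=\delta_{P^j}-|\omega_0|^{-1}.$$
The function $G_j+\frac1{2\pi}\ln r_j$ is smooth on $\overline{\omega_0}$. Call its value at $P^j$ $G_{jj}$, and put $G_{kj}=G_k(P^j)$ for $k\ne j$. Let $U_j^\#$ solve
$$-\gamma_j(U_j^\#)''=f_j,\qquad (U_j^\#)'(0)=U_j^\#(l_j)=0.$$
The $H^2$ norms of $U_\perp$ and $U_j^\#$ are at most $C\mathcal N$. With $k_j=\gamma_j|\omega_j|h^{1-\alpha}$, define
$$U_0=U_\perp+A_0+\sum_jA_jG_j,\qquad U_j=U_j^\#-A_j\frac{l_j-z}{k_j},\tag{2}$$
where $A_0,\dots,A_J$ solve (see Lemma 2)
$$\Big(\frac{|\ln h|}{2\pi}+q_j+\frac{l_j}{k_j}\Big)A_j+\sum_kG_{kj}A_k+A_0=U_j^\#(0)-U_\perp(P^j),\qquad \sum_jA_j=-\int_{\omega_0}f_0.\tag{3}$$
Let $U$ equal $U_0(y)$ in $\Omega_\bullet$ and $U_j(z)$ in $\Omega_j$.

**Cut-offs.** Fix $\chi_{0j}\in C_c^\infty(\omega_0)$ equal to $1$ near $P^j$ and to $0$ near the other $P^k$. Fix $\chi_j\in C_c^\infty[0,l_j)$ equal to $1$ near $0$. The product $X_j=\chi_{0j}(y)\chi_j(z)$ equals $\chi_{0j}$ on the plate, $\chi_j$ on $\Omega_j$, and $0$ on the other rods. The approximation is
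$$u^*=U+\sum_jA_jX_j\widetilde w_j.$$

### The result

**Theorem.** *For $\alpha\in\{0,1\}$, the error $e=u-u^*$ satisfies*
$$\|e\|_a+\lambda^{-1/2}\|\sigma e\|_{\Omega_\bullet}\le Ch\,\mathcal N.\tag{4}$$
*In particular, the following hold.*

**(A)** *If $\alpha=1$, then $e=u-U_0-\sum_jA_j\chi_{0j}\widetilde w_j$ in $\Omega_\bullet$, and*
$$h^{-1/2}\sum_j\|u-U_j\|_{H^1(\Omega_j)}+\|\nabla e\|_{\Omega_\bullet}+L^{-1/2}\|\sigma e\|_{\Omega_\bullet}\le Ch\,\mathcal N.\tag{5}$$

**(B)** *If $\alpha=0$, put $\mu_j=\gamma_j|\omega_j|/l_j$ and $a_0=(\sum_j\mu_j)^{-1}\int_{\omega_0}f_0$. Let $U^\circ=a_0/h$ in $\Omega_\bullet$ and $U^\circ=a_0(1-z/l_j)/h$ in $\Omega_j$. Then $e^\circ=u-U^\circ+a_0\sum_j\mu_jX_j\widetilde w_j$ satisfies*
$$\|\sigma e^\circ\|_{\Omega_\bullet}\le Ch^{1/2}L\,\mathcal N,\tag{6}$$
$$\|\nabla e^\circ\|_{\Omega_j}+\|(l_j-z)^{-1}e^\circ\|_{\Omega_j}\le ChL\,\mathcal N.\tag{7}$$

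### Previous results and what is new

Convergence without rates for one rod on a plate was proved in [3]. The best previous estimates for (1) are the two main theorems of Bunoiu, Cardone and Nazarov [1]:

* The theorem of [1, §4.5] is (A) with $L^{-1}$ in place of $L^{-1/2}$, up to the misprints noted below.
* The theorem of [1, §4.6] is (B) with $L^2$ in place of $L$ in (6). It has the weaker weight $l_j-z$ in (7) and assumes $\int f_0\neq0$.

Our theorem therefore contains both. I know of no other proof of them. The sequel [2] treats the spectral problem using the weighted estimates of [1].

The proof in [1] handles the two regimes separately. It glues the inner and outer expansions with overlapping cut-offs, as in [4], and applies the Laplacian. The commutators at scale $h$ are controlled by logarithmic and second-order Hardy inequalities. For $\alpha=1$ it also needs a boundary layer in each rod and a compensating term in the plate. For $\alpha=0$ it uses weighted spaces on $Z_j$.

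Here one argument covers both regimes and needs none of these constructions. The point is that $u^*$ is a sum of cut-off inner solutions and a piecewise $H^2$ function, and Green's formula applies to each directly. The jump of $u^*$ is removed by an explicit function of which only the gradient is estimated. Separating the residual from the jump is the idea of Strang's lemma for nonconforming finite elements [5]. Splitting off the logarithms from an $H^2$ part is standard for point interactions; see [2, §2].

We use no result of [1] or [2]. The tools are the Riesz and Riemann mapping theorems, elliptic regularity in smooth domains, the Poincaré, trace and Sobolev inequalities on fixed domains, and the classical Hardy inequality
$$\|(l_j-z)^{-1}v\|_{\Omega_j}\le2\|\partial_zv\|_{\Omega_j}\quad\text{if }v=0\text{ at }z=l_j.\tag{8}$$

**Two misprints.** In §3.1 of the arXiv text of [1], the rod profile in (2) is printed with $+A_j$. The term $l_j/k_j$ in (3) inherits that sign error and also loses its factor $l_j$. Read literally, the estimate is then false. Indeed, for $J=1$, $F_0=1$, $F_1=0$, the maximum principle gives $u\ge0$, whereas the printed profile is $-|\omega_0|(l_1-z)/k_1$. The corrections are forced, since (5) determines $U_j$ up to $O(h^{1/2})$. The flux condition in [2, §2.4] has the sign used here.

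## 2. Three lemmas

By linearity we assume $\mathcal N=1$. Fix $T>1$ with $\overline{\omega_j}\subset\{|\eta|<T\}$ for all $j$. Fix a smooth function $\beta$ with $\beta(t)=0$ for $t\le T$ and $\beta(t)=1$ for $t\ge2T$.

**Lemma 1.** *The pair $(w_j,q_j)$ exists and is unique, and*
$$|\widetilde w_j|+|\xi|\,|\nabla\widetilde w_j|\le C/|\xi|\quad\text{for large }|\xi|.\tag{9}$$
*For every $\phi\in H^1(Z_j)$ with bounded support,*
$$\Big|\int_{Z_j}\kappa\nabla w_j\cdot\nabla\phi\Big|\le C\alpha\,\|\nabla\phi\|_{\omega_j\times(0,1)}.\tag{10}$$

*Proof.* We drop the index $j$.

*Case $\alpha=1$.* We have $W=-\frac1{2\pi}\ln|\Phi|$, where $\Phi$ maps the exterior of $\omega$ conformally onto the exterior of the unit disc and fixes $\infty$. Uniqueness follows from the maximum principle, and (9) from the Laurent series of $\Phi$. With the normal $n$ pointing into $\omega$, the integral in (10) equals
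$$\int_{\partial\omega\times(0,1)}\phi\,\partial_nW-\frac1{|\omega|}\int_\omega\phi(\eta,0)\,d\eta.$$
This is a bounded functional on $H^1(\omega\times(0,1))$. It vanishes on constants because $\int_{\partial\omega}\partial_nW=1$. Poincaré's inequality gives (10).

*Case $\alpha=0$.* Now (10) is just the weak equation. The function
$$g=-\frac{\beta(|\eta|)\ln|\eta|}{2\pi}+\frac{\beta(\zeta)\,\zeta}{\gamma|\omega|}$$
satisfies the Neumann condition and vanishes near the contact surface. Moreover, $\kappa\Delta g$ has bounded support, and its integral is the total flux at infinity, $-1+1=0$. By Poincaré's inequality on a bounded part of $Z$, the functional $\phi\mapsto\int\kappa\,\phi\,\Delta g$ is therefore continuous on the Hilbert space
$$\{\phi\in H^1_{\rm loc}(\overline Z):\nabla\phi\in L^2(Z)\}/\mathbb R$$
with squared norm $\int\kappa|\nabla\phi|^2$. If $\psi$ is its Riesz representative, then $w=g+\psi$ is a weak solution.

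In each of the outlets $|\eta|>2T$ and $\zeta>2T$, the function $\psi$ is harmonic and satisfies the Neumann condition. Its transversal mean $m$ (over $\zeta$ in the layer, over $\eta$ in the cylinder) is harmonic with finite Dirichlet integral. In the cylinder, $m$ is therefore a constant. In the layer, its Fourier series gives $m=m_\infty+O(|\eta|^{-1})$ and $\nabla m=O(|\eta|^{-2})$. Normalize $\psi$ so that $m_\infty=0$, and let $q$ be the constant in the cylinder.

The remainder $\psi-m$ obeys the transversal Poincaré inequality, so it lies in $H^1$ of the outlet. Let $E(t)$ be its Dirichlet integral over $|\eta|>t$, respectively $\zeta>t$. Test its equation with $\psi-m$ times a ramp rising from $0$ at $t$ to $1$ at $t+1$. This gives
$$E(t+1)\le C\big(E(t)-E(t+1)\big).$$
Hence $E$ decays exponentially. By local elliptic estimates, so do $\psi-m$ and its gradient. This proves (9).

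Finally, the difference $p$ of two solutions is bounded at infinity. Let $\tau$ be $1$ for $|\xi|<t$, $0$ for $|\xi|>t^2$, and linear in $\ln|\xi|$ in between. Testing with $\tau^2p$ gives
$$\int\kappa\tau^2|\nabla p|^2\le4\int\kappa p^2|\nabla\tau|^2=O(1/\ln t).$$
So $p$ is constant, and it is zero because it tends to zero in the layer. ∎

**Lemma 2.** *System (3) has a unique solution, and $|A_j|\le C$ for $j=1,\dots,J$.*

*Proof.* Write the first $J$ equations as $MA+A_0\mathbf 1=b$, where $\mathbf 1=(1,\dots,1)$ and $|b|\le C$. The matrix $M$ is a bounded perturbation of a diagonal matrix with positive entries of order $\lambda$, and $\lambda\to\infty$. Hence $\|M\|\le C\lambda$ and $B\cdot MB\ge c\lambda|B|^2$ for all $B$.

The last equation says that $A=t\mathbf 1+B$ with $t=-J^{-1}\int f_0$ and $B\perp\mathbf 1$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. The system becomes
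$$\Pi MB=\Pi(b-tM\mathbf 1),\qquad JA_0=\mathbf 1\cdot(b-MA).$$
By coercivity, the first equation has a unique solution $B\perp\mathbf 1$, and $|B|\le C$. ∎

**Lemma 3.** *For $v\in V$,*
$$\|v\|_{\theta_j}\le Ch^{(1+\alpha)/2}\|v\|_a,\qquad \|\sigma v\|_{\Omega_\bullet}+\|v\|_\Xi\le C\lambda^{1/2}\|v\|_a.$$

*Proof.* Integrating down from $z=l_j$ gives $\|v\|^2_{\theta_j}\le hl_j\|\partial_zv\|_{\Omega_j}^2$, which is the first bound.

Let $\phi\in H^1(\omega_0)$ have mean $m$. Multiply $\phi-m$ by a fixed cut-off around $P^j$ and integrate along rays from $P^j$. The Cauchy–Schwarz and Poincaré inequalities give, for all $t$ below a fixed small radius,
$$\frac1t\int_{r_j=t}|\phi-m|^2\,ds\le C|\ln t|\,\|\nabla\phi\|_{\omega_0}^2.$$
On the base $\omega_\bullet$ of $\Omega_\bullet$ we have $r_j\ge ch$. The function $\sigma^2$ is integrable, radial near each $P^j$, and bounded elsewhere. Integrating in $t$, and using Poincaré's inequality away from the points $P^j$, we obtain
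$$\|\sigma(\phi-m)\|^2_{\omega_\bullet}+h^{-2}\|\phi-m\|^2_{P^1+h\omega_1}\le CL\|\nabla\phi\|^2_{\omega_0}.$$
The bound on the second term gives
$$m^2\le CL\|\nabla\phi\|_{\omega_0}^2+Ch^{-2}\|\phi\|^2_{P^1+h\omega_1}.$$
The bound on the first term then gives the same estimate for $\|\sigma\phi\|_{\omega_\bullet}^2$. Apply it to $\phi=v(\cdot,z)$ and integrate over $0<z<h$:
$$\|\sigma v\|^2_{\Omega_\bullet}\le CL\|\nabla v\|_{\Omega_0}^2+Ch^{-2}\|v\|^2_{\theta_1}\le C\lambda\|v\|_a^2.$$
The bound on $\|v\|_\Xi$ follows from $\sigma\ge1$ and (8). ∎

## 3. Proof of the theorem

### Step 1. The regular part

Write
$$u^*=R+\sum_jA_jX_jw_j,\qquad R=U-\sum_jA_jX_js_j.$$
On the plate and on the rods, respectively, $R$ equals
$$R_0(y)=U_0+\sum_j\frac{A_j}{2\pi}\chi_{0j}\ln\frac{r_j}h,\qquad R_j(z)=U_j-A_j\chi_j\Big(q_j+\frac z{k_j}\Big).$$
The logarithmic singularities cancel, so $R_0\in H^2(\omega_0)$, with zero normal derivative on $\partial\omega_0$. Also $R_j(l_j)=0$. From (2),
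$$R_0(P^j)=U_\perp(P^j)+A_0+\sum_kG_{kj}A_k+\frac{|\ln h|}{2\pi}A_j,$$
$$R_j(z)=U_j^\#(z)-A_j\Big(q_j+\frac{l_j}{k_j}\Big)\quad\text{near }z=0.$$
Thus $R_j'(0)=0$, and the first $J$ equations of (3) say exactly that $R_0(P^j)=R_j(0)$.

On a fixed disc around $P^j$, the function $R_0-U_\perp$ is a constant plus a combination of fixed smooth functions with coefficients $A_1,\dots,A_J$. By Lemma 2 and the embedding $H^2\subset W^{1,4}$, the $L^4$ norm of $\nabla R_0$ on this disc is at most $C$. Also $|R_j'|\le C$ near $0$. Let $D_j=\{r_j<2Th\}\times(0,h)$, which contains $\theta_j$. The planar embedding $W^{1,4}\subset C^{0,1/2}$ and Hölder's inequality give
$$\sup_{D_j}|R_0(y)-R_j(z)|\le Ch^{1/2},\qquad \|\nabla R_0\|_{D_j}+\|R_j'\|_{D_j}\le Ch.\tag{11}$$

### Step 2. The residual

We claim that
$$|a(e,v)|\le Ch\|v\|_a\qquad(v\in V).\tag{12}$$

Put $K_jg=2\nabla X_j\cdot\nabla g+g\,\Delta X_j$. This vanishes in a fixed neighbourhood of every socket. The last equation of (3) gives $-\Delta U_0=f_0$ away from the points $P^j$. Since $s_j$ is harmonic on each part,
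$$-\Delta R_0=f_0+\sum_jA_jK_js_j,\qquad -R_j''=f_j/\gamma_j+A_jK_js_j.$$
Apply Green's formula to $R_0$ on the *intact* plate $\Omega_0$ and to $R_j$ on $\Omega_j$. By Step 1 there are no boundary terms. Subtracting the sockets from the plate integral, we get
$$a(R,v)=\int_{\Omega_0}f_0v+\sum_j\Big(h^{-\alpha}\int_{\Omega_j}f_jv-\int_{\theta_j}\nabla R_0\cdot\nabla v+A_j\int_\Xi\kappa\,v\,K_js_j\Big).$$
The field $\nabla X_j$ is tangent to $\partial\Xi$ and vanishes near the sockets. So the product rule and one integration by parts give
$$a(X_jw_j,v)=a(w_j,X_jv)-\int_\Xi\kappa\,v\,K_jw_j.$$
Combining these identities with (1),
$$\begin{aligned}a(e,v)={}&\int_{\Omega_0}(F_0-f_0)v+h^{-\alpha}\sum_j\int_{\Omega_j}(F_j-f_j)v&&\text{(I)}\\&+\sum_j\int_{\theta_j}(\nabla R_0\cdot\nabla v-F_0v)&&\text{(II)}\\&+\sum_jA_j\int_\Xi\kappa\,v\,K_j\widetilde w_j&&\text{(III)}\\&-\sum_jA_j\,a(w_j,X_jv).&&\text{(IV)}\end{aligned}$$

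Let $\|v\|_a=1$. Then $\|\nabla v\|_\Xi\le C$ and $\|\nabla v\|_{\Omega_j}\le Ch^{\alpha/2}$. Recall that $|A_j|\le C$.

**(I)** The functions $F_0-f_0$ and $F_j-f_j$ have zero transversal means. Their norms in $\Omega_0$ and $\Omega_j$ are $O(h^{1/2})$ and $O(h)$. Subtracting the transversal mean of $v$ gains a factor $h$ by Poincaré's inequality. So this line is $O(h^{3/2}+h^{2-\alpha/2})$.

**(II)** We have $\|\nabla R_0\|_{\theta_j}\le Ch$ by (11). Also $\|F_0\|_{\theta_j}\le h^{1/2}$, and $\|v\|_{\theta_j}\le Ch^{1/2}$ by Lemma 3. So this line is $O(h)$.

**(III)** On the support of $\nabla X_j$ we have $|\xi^j|\ge c/h$, so (9) gives $|K_j\widetilde w_j|\le Ch$. The factor $\kappa$ is bounded wherever $\widetilde w_j\ne0$, because $\widetilde w_j$ vanishes in the rod when $\alpha=1$. Since $|\Xi|\le Ch$ and $\lambda\le C/h$, Lemma 3 shows that this line is $O(h^{3/2}\lambda^{1/2})=O(h)$.

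**(IV)** Rescaling (10) gives $|a(w_j,X_jv)|\le C\alpha h^{1/2}\|\nabla v\|_{\theta_j}$. This is zero for $\alpha=0$ and $O(h)$ for $\alpha=1$.

This proves (12).

### Step 3. The jump

We measure jumps across the lateral surface of $\theta_j$ as plate value minus rod value. The jump of $w_j$ is $-\alpha z/k_j$. Hence the jump of $u^*$ is the trace of
$$d_j=R_0(y)-R_j(z)-\alpha A_jz/k_j.$$
Since $\alpha/k_j\le C$, (11) gives $|d_j|\le Ch^{1/2}$ in $D_j$ and $\|\nabla d_j\|_{D_j}\le Ch$. Define
$$d=\sum_j\big(1-\beta(r_j/h)\big)d_j\ \text{ in }\Omega_\bullet,\qquad d=0\ \text{ in the rods}.$$
As $|D_j|\le Ch^3$ and $\|\sigma\|_{\Omega_0}\le Ch^{1/2}$,
$$\|d\|_a\le C\big(h^{-1}h^{1/2}h^{3/2}+h\big)\le Ch,\qquad \|\sigma d\|_{\Omega_\bullet}\le Ch.$$

The function $u^*-d$ has no jumps and vanishes on the ends $z=l_j$. Therefore $v=e+d$ lies in $V$, and (12) gives
$$\|v\|_a^2=a(e,v)+a(d,v)\le Ch\|v\|_a.$$
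So $\|v\|_a\le Ch$, and $\|\sigma v\|_{\Omega_\bullet}\le C\lambda^{1/2}h$ by Lemma 3. Since $e=v-d$, this proves (4).

### Step 4. Statements (A) and (B)

For $\alpha=1$ we have $\lambda\le2L$, and in $\Omega_j$ we have $u^*=U_j$ and $\kappa=\gamma_j/h$. So (5) follows from (4) and (8).

For $\alpha=0$ we have $l_j/k_j=1/(h\mu_j)$. By Lemma 2, system (3) gives $A_j=-h\mu_jA_0+O(hL)$. Summing over $j$, we find
$$A_0=a_0/h+O(L),\qquad A_j=-a_0\mu_j+O(hL).\tag{13}$$
Now write
$$e^\circ=e+(U-U^\circ)+\sum_j(A_j+a_0\mu_j)X_j\widetilde w_j\tag{14}$$
and estimate the three terms.

* By (4), $\|\sigma e\|_{\Omega_\bullet}\le Ch^{1/2}$ and $\|\nabla e\|_{\Omega_j}\le Ch$.
* In $\Omega_\bullet$ we have $|G_j|\le CL$. So (2) and (13) give $|U-U^\circ|\le CL$ in $\Omega_\bullet$ and $|\nabla(U-U^\circ)|\le CL$ in $\Omega_j$. The corresponding norms are $O(h^{1/2}L)$ and $O(hL)$.
* By Lemma 1, $\nabla\widetilde w_j$ and $\widetilde w_j/(1+|\xi|)$ lie in $L^2(Z_j)$. Rescaling gives $\|\sigma X_j\widetilde w_j\|_{\Omega_\bullet}+\|\nabla(X_j\widetilde w_j)\|_{\Omega_j}\le Ch^{1/2}$. By (13), the last term of (14) contributes $O(h^{3/2}L)$ to both norms.

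This proves (6) and the gradient bound in (7). The weighted bound in (7) follows from (8). ∎

## 4. Sharpness

**The rate $h$ in (5) cannot be improved.** Take $\alpha=1$, $J=1$, $F_0=1$, $F_1=0$, so that $A_1=-|\omega_0|$. Let $v=\phi(\xi^1)$, where $\phi\in C_c^\infty(\omega_1\times[0,1))$ and $\int\phi(\eta,0)\,d\eta=1$. By (1) and (2),
$$\int_{\Omega_1}\nabla(u-U_1)\cdot\nabla v=h^2A_1/k_1.$$
Since $\|\nabla v\|_{\Omega_1}\le Ch^{1/2}$, it follows that $h^{-1/2}\|\nabla(u-U_1)\|_{\Omega_1}\ge ch$.

**The factors $L$ in (6) and (7) cannot be reduced.** Take $\alpha=0$ and fixed data with $a_0\ne0$. Inserting (13) into (3) gives
$$\frac{A_j}{h\mu_j}+A_0=\frac{a_0\mu_j}{2\pi}|\ln h|+O(1).$$
Multiply by $\mu_j$ and sum. With $\bar\mu=\sum\mu_j^2/\sum\mu_j$, we obtain
$$A_0=\frac{a_0}h+\frac{a_0\bar\mu}{2\pi}|\ln h|+O(1),\qquad -\frac{A_j}{h\mu_j}=\frac{a_0}h+\frac{a_0(\bar\mu-\mu_j)}{2\pi}|\ln h|+O(1).$$
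Thus $|U-U^\circ|$ is of exact order $L$ on any fixed part of the plate away from the points $P^j$. If $\mu_j\ne\bar\mu$, so is $|\nabla(U-U^\circ)|$ in $\Omega_j$. The other two terms of (14) are of lower order, by Step 4. Hence the order in (6) is attained, and so is the order in (7) whenever $\mu_j\neq\bar\mu$.
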